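# Planar Ice-Type Models of Arbitrary Degree and a Complexity Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the counting of weighted Eulerian orientations (#EO) of planar graphs, with no bound on the degrees and no symmetry assumption on the weights. For every finite set of nonnegative signatures, the partition function is either #P-hard or in FP^NP. The same holds for complex signatures that realize a binary signature whose two entries do not differ by a root of unity. The oracle is only asked whether a partial orientation can be completed. If the signatures are nonnegative and one of them, of arity at least four, is positive on all balanced inputs, then no oracle is needed. The problem is then in FP if all signatures are matchgates, and #P-hard otherwise. This classifies the planar twenty-vertex model with positive weights.

One case of the proof takes as variables bundles of edges that carry a charge, much as the loop-space method of Cai, Fu and Shao takes single circuits.

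## 1 Introduction

Many partition functions of statistical physics are sums over orientations. Each vertex contributes a weight depending on the directions of its edges. These weights are multiplied, and the products are added over all orientations. The best known local rule is the ice rule, which asks for equal in-degree and out-degree. At degree four it gives the six-vertex model [Pau35, Lie67], and at degree six the twenty-vertex model [Bax69, Kel74]. With arbitrary even degrees and a finite set $\mathcal F$ of weight tables, it gives the problem $\#\mathrm{EO}(\mathcal F)$ [CFS20].

On general graphs the complexity of this problem is known. The six-vertex model was classified in [CFX18], and signatures with an arrow reversal symmetry in [CFS20]. Meng, Wang and Xia [MWX25] proved an FP^NP versus #P-hard dichotomy for all of #EO, and Guan, Shao and Shi [GSS26] removed the oracle. Both results are ingredients of the full Boolean Holant dichotomy [LMW26].

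The physical models are planar, and here much less is known. Cai, Fu and Shao [CFS21] classified the planar six-vertex model, and Cai, Fan, Shao and Tang [CFST26] the planar eight-vertex model. Each result concerns one signature of arity four. The planar classifications for unbounded arity assume symmetric signatures [CFGW15], or equalities of all arities [CF17], or certain unary signatures [Bac21]. A set of ice-type signatures is in general not symmetric, and it never provides these auxiliary signatures.

There is a real obstacle at higher arity. In the plane, the inputs of a signature cannot be permuted and its mirror image need not be available. An edge of fixed direction cannot be led across the other edges. So a signature may have a hard restriction that no planar gadget reaches. Whistler [Whi26] has used obstructions of this kind to show that tractability is undecidable for bipartite planar Boolean Holant problems, unless FP = #P.

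Our main theorem is a dichotomy for planar #EO that holds in spite of this. Every nonnegative set $\mathcal F$ is either #P-hard, or falls into one of four classes where counting reduces to deciding whether a partial orientation can be completed. The theorem also covers all complex sets that we call *polarized*. To our knowledge it is the first classification of planar #EO with asymmetric signatures of unbounded arity.

In [CFS21], whole circuits become the Boolean variables of a #CSP instance, and planarity is used through the fact that one closed curve enters and leaves another equally often. In Section 6 we likewise take as variables arbitrary bundles of edges that reverse together, and record the net flow of each bundle as its charge. Conservation of this flow gives a height function on faces. More generally, we ask whether the weight of a *whole orientation* has a tractable form, even if the individual signatures do not. A smallest counterexample is cut open and, when it carries charge, glued to a second copy of itself. This yields a small gadget to which known hardness theorems apply.

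Some other ingredients are classical. Wall forms are Kramers–Wannier duality [KW41]. Section 7 uses the mating construction of [CFS20] and the density-matrix test for Slater determinants [Löw55]. Using an NP oracle for #EO is due to [MWX25].

The theorem has three limits. We do not remove the oracle in general. We give no finite test for three of the four classes. Complex sets that are not polarized are not treated. The first two limits disappear for positive weights (Corollary 3.2).

## 2 Preliminaries and Notations

### 2.1 Definitions and Notations

All weights are algebraic numbers, $\mathcal F$ is finite, and $\mathfrak i=\sqrt{-1}$. Hardness refers to polynomial-time Turing reductions. A binary string is *balanced* if half of its bits are 1, and $\bar\alpha$ denotes the complement of $\alpha$. The positions of a balanced cyclic string can be paired without crossings, each 0 with a 1: repeatedly remove two adjacent unequal bits.

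An *EO signature* is a function $f:\{0,1\}^{2k}\to\mathbb C$ that vanishes on unbalanced strings. It is *arrow-symmetric* if $f(\bar\alpha)=f(\alpha)$ for all $\alpha$.

An instance $\Omega$ of $\text{Pl-\#EO}(\mathcal F)$ is a multigraph embedded in the sphere, with loops allowed. Each vertex $v$ carries some $f_v\in\mathcal F$, whose inputs are the half-edges at $v$ in counterclockwise order from a specified one. Thus signatures may be rotated but not reflected. An orientation $\sigma$ gives the value 1 to outgoing half-edges and 0 to incoming ones. We put
$$w(\sigma)=\prod_v f_v(\sigma),\qquad Z(\Omega)=\sum_\sigma w(\sigma),$$
and call $\sigma$ *valid* if $w(\sigma)\ne0$. This is the problem $\text{Pl-Holant}(\ne_2\mid\mathcal F)$.

The NP problem $\mathrm{Ext}(\mathcal F)$ asks whether given directions on some edges of an instance extend to a valid orientation.

We write $\langle p,q\rangle$ for the binary signature with values $p$ on 01 and $q$ on 10. The signatures $\langle1,0\rangle$ and $\langle0,1\rangle$ are *pins*. The entries of a quaternary signature $\Gamma$ are named as in [CFS21]:
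$$a=\Gamma(0011),\quad x=\Gamma(1100),\quad b=\Gamma(0110),\quad y=\Gamma(1001),\quad c=\Gamma(0101),\quad z=\Gamma(1010).$$
Its *inner matrix* is $\left[\begin{smallmatrix}b&c\\z&y\end{smallmatrix}\right]$. A quarter turn exchanges the pairs $\{a,x\}$ and $\{b,y\}$. An arrow-symmetric $\Gamma$ is written $(a,b,c)$.

### 2.2 Gadget Construction

A gadget is an instance with dangling edges in its outer face. Bare edges are allowed, so $(0,1,1)$ and $(1,0,1)$ are always gadgets. The signature of a gadget is again an EO signature, and we say that $\mathcal F$ *realizes* it.

Cutting one edge of an instance gives a binary gadget. Its entries are the total weights of the two directions of that edge. Cutting two edges on a common face gives a quaternary gadget.

**Definition 2.1.** $\mathcal F$ is *polarized* if it realizes some $\langle p,q\rangle\neq0$ with $p/q\in\mathbb C\cup\{\infty\}$ not a root of unity.

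So a nonnegative set is unpolarized exactly when all its binary gadgets have $p=q$.

The *series composition* $\Gamma\circ\Gamma'$ joins inputs 4, 3 of $\Gamma$ to inputs 1, 2 of $\Gamma'$. Its inner matrix is $M\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]M'$, where $M,M'$ are the two inner matrices. The quantities $a$, $x$ and $cz-by$ are multiplicative under composition. For arrow-symmetric signatures, so are $c+b$ and $c-b$.

The signatures $(0,1,0)$ and $(0,0,1)$ are *ties*. Placed where two edges touch, they force one or the other of the two relative directions.

Suppose some edges enter a disc and have a balanced reference orientation. Join them by noncrossing arcs that respect it. In each region of the disc, link consecutive arcs by the ties that respect it. We call the result a *junction*. It has value 1 on the reference orientation and on its reverse, and value 0 otherwise.

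### 2.3 Polynomial Interpolation

A family of signatures is *available* if adding any finite part of it to $\mathcal F$ gives a problem that reduces to $\text{Pl-\#EO}(\mathcal F)$.

**Lemma 2.2.**

1. If $\mathcal F$ realizes $\langle p,q\rangle$ with $pq\ne0$ and $p/q$ not a root of unity, then all binary EO signatures are available.
2. If $\mathcal F$ realizes $(0,b,c)$ with $b,c>0$ and $b\ne c$, then all signatures $(0,b',c')$ are available.
3. If $\mathcal F$ realizes $(a,b,c)$ with $a,b,c>0$ and $c^2=a^2+b^2$, then all signatures
$$R_\mu=\left(1,\ \tfrac{\mu-\mu^{-1}}2,\ \tfrac{\mu+\mu^{-1}}2\right),\qquad\mu\ne0,$$
are available.

**Proof.** Part 1 is proved in [CFS21, §2.4].

For part 2, the value of an instance with $m$ copies of $(0,b',c')$ is a homogeneous polynomial of degree $m$ in $(c'+b',\,c'-b')$. A chain of $j$ given gadgets evaluates it at $((c+b)^j,(c-b)^j)$. Since $0<|c-b|<c+b$, the values for $j=1,\dots,m+1$ determine the polynomial.

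For part 3, the value is a Laurent polynomial in $\mu$ with exponents in $[-m,m]$. The given gadget is $aR_\lambda$ with $\lambda=(b+c)/a>1$, and a chain of $j$ copies is $a^jR_{\lambda^j}$. Interpolate again. ∎

### 2.4 Tractable Signature Sets

**Matchgate signatures.** Let $\mathscr M$ be the set of matchgate signatures. We use the following facts [CG14, CC17], identifying strings with sets of positions.

- **(M1)** $\mathscr M$ is closed under planar composition and under fixing, complementing or scaling an input. It contains all binary EO signatures and the even-parity indicator of every arity. Closed planar networks of matchgates are evaluated in polynomial time by the FKT algorithm.
- **(M2)** Given numbers $A_{ij}$ for $i<j$, exactly one matchgate has value 1 on $\emptyset$ and $A_{ij}$ on each $\{i,j\}$. Its value on $S$ is the Pfaffian $\mathrm{Pf}(A_S)$, read as 0 for odd $|S|$. If this value is nonzero, then $S$ splits into pairs with $A_{ij}\neq0$.
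- **(M3)** A quaternary signature $g$ supported on even sets is a matchgate iff $g_\emptyset g_{1234}+g_{13}g_{24}=g_{12}g_{34}+g_{14}g_{23}$. For EO signatures this reads $ax=cz-by$.
- **(M4)** For EO signatures the matchgate identities are the Plücker relations. So an EO signature of arity $2k$ lies in $\mathscr M$ iff its values are the maximal minors of a $k\times2k$ matrix.

**Quadratic sets.** View orientations as points of $\mathbb F_2^E$. An *information set* of an affine subspace is a set of coordinates onto which it projects bijectively.

**Definition 2.3.** $\mathcal F$ is *quadratic* if, in every instance with a valid orientation, the valid orientations form an affine subspace, and on each information set $I$ the weight is
$$w(t)=w(0)\prod_{i}u_i^{t_i}\prod_{i<j}\rho_{ij}^{t_it_j}\qquad(t\in\{0,1\}^I).$$
Here we require that either all $\rho_{ij}=1$, or all $\rho_{ij}^2=1$ and all $u_i^4=1$.

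**Lemma 2.4.** If $\mathcal F$ is quadratic, then $\text{Pl-\#EO}(\mathcal F)\le_T\mathrm{Ext}(\mathcal F)$.

**Proof.** Use the oracle to find a valid $\sigma$, and output 0 if there is none. Scan the edges in order. Put $e$ into $I$ if some valid orientation agrees with $\sigma$ before $e$ and differs from it at $e$. Then $I$ is an information set.

The oracle finds the valid orientation belonging to any $t$. Those with at most two ones give $w(0)$, $u_i$ and $\rho_{ij}$. The sum is either $w(0)\prod_i(1+u_i)$ or the sum of an affine signature, which is computable in polynomial time [CC17]. ∎

**Uniform sets.** We call $\mathcal F$ *uniform* if it is nonnegative and each of its quaternary gadgets is constant on its support.

**Lemma 2.5.** If $\mathcal F$ is uniform, then $\text{Pl-\#EO}(\mathcal F)\le_T\mathrm{Ext}(\mathcal F)$.

**Proof.** Find a valid $\sigma$, or output 0. At each vertex fix a noncrossing pairing of incoming with outgoing half-edges. We turn these pairs into loops one at a time, innermost first.

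Let $\{p,q\}$ be the next pair, currently lying on distinct edges $pp'$ and $qq'$. These edges share a face. Replace them by $pq$ and $p'q'$. The new instance $\Omega'$ is planar, and $\sigma$ remains valid.

Both $\Omega$ and $\Omega'$ close up the same quaternary gadget, and this gadget is constant on its support. Hence $Z(\Omega)/Z(\Omega')=n/n'$. Here $n,n'\in\{1,\dots,4\}$ count the ways to direct the two edges that extend to a valid orientation of $\Omega$ and of $\Omega'$. The oracle finds both numbers.

After at most $|E|$ steps every component has one vertex, and we evaluate it directly. ∎

**Ising-like sets.** Let $\mathcal F$ be arrow-symmetric. A *block constraint* consists of some $f\in\mathcal F$, a string $\alpha$ with $f(\alpha)\ne0$, and a division of the inputs into $k\ge1$ cyclic intervals, called blocks.

For $s\in\{0,1\}^k$, let $\alpha^s$ arise from $\alpha$ by complementing the blocks $j$ with $s_j=1$. Put $\varphi(s)=f(\alpha^s)/f(\alpha)$, so that $\varphi(\bar s)=\varphi(s)$. The *charge* $q_j$ of block $j$ is its number of ones minus its number of zeros in $\alpha$. Then
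$$\varphi(s)\ne0\ \Longrightarrow\ \sum_j(-1)^{s_j}q_j=0.\tag{1}$$

A *network* is a planar #CSP instance made of block constraints. Each block is joined to a Boolean variable by an edge called a *leg*. The network is *neutral* if the charges at each variable sum to zero.

A *corner* of a constraint lies between two consecutive legs. It is a *wall* of an assignment if the two legs have different values. Since $\varphi(\bar s)=\varphi(s)$, the function $\varphi$ depends only on the set of walls. Its *wall form* is this function of sets of corners, extended by zero to odd sets.

By (M2), there is a unique function $\varphi^*$ that has a matchgate as its wall form and agrees with $\varphi$ on assignments with at most two walls. By (M3), a complement-invariant $\Gamma$ of arity four has a matchgate wall form iff
$$\Gamma(0000)\Gamma(0101)+\Gamma(0011)\Gamma(0110)=\Gamma(1000)\Gamma(0010)+\Gamma(0100)\Gamma(0001).\tag{2}$$
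This identity is unchanged by rotating or reflecting the arguments.

**Definition 2.6.** A *discrepancy* is a neutral network with an assignment $s$ such that $\prod_v\varphi_v(s)\ne\prod_v\varphi_v^*(s)$. The set $\mathcal F$ is *Ising-like* if it is nonnegative, is arrow-symmetric, and has no discrepancy.

**Lemma 2.7.** For a connected network, $\sum_s\prod_v\varphi^*_v(s)$ is computable in polynomial time. If one constraint with four legs is left blank, then the sum, as a function of the values on those legs, satisfies (2).

**Proof.** For each corner, join the two variables beside it. This gives a connected plane graph whose faces are the constraints and the faces of the network. The wall sets are its cuts. These are exactly the sets of corners that meet every constraint and every face of the network an even number of times. Each cut comes from two complementary assignments.

On the dual graph, put the wall form of $\varphi_v^*$ at each constraint and the even-parity indicator at each face. This is a planar network of matchgates, whose value is half the sum. Removing one constraint leaves a matchgate with four inputs. Apply (M1) and (M3). ∎

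**Lemma 2.8.** If $\mathcal F$ is Ising-like, then $\text{Pl-\#EO}(\mathcal F)\le_T\mathrm{Ext}(\mathcal F)$.

**Proof.** Assume $\Omega$ is connected. Find a valid $\sigma$, or output 0. Take the edges as variables, single inputs as blocks, and $\sigma$ as the reference at each vertex. This network is neutral, so
$$Z(\Omega)=w(\sigma)\sum_s\prod_v\varphi_v(s)=w(\sigma)\sum_s\prod_v\varphi_v^*(s).$$
Apply Lemma 2.7. ∎

### 2.5 Known Dichotomies and Hardness Results

**Theorem 2.9** ([CFS21], Theorems 4.3, 5.2, 6.8 and Corollary 4.7). Let $\Gamma\notin\mathscr M$ be a quaternary EO signature. Then $\text{Pl-\#EO}(\Gamma)$ is #P-hard in each of these cases:

1. $bcyz\ne0$ and $(a,x)\ne(0,0)$;
2. $bcyz\ne0$, $a=x=0$ and $|b|\ne|y|$;
3. $c=z=0$, $abxy\neq0$ and $|ax|\ne|by|$.

**Theorem 2.10** ([CF17]). Planar Boolean $\#\mathrm{CSP}(\mathcal G)$ is #P-hard unless all functions of $\mathcal G$ are affine, or all are of product type, or all have a matchgate as their Hadamard transform.

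**Corollary 2.11.** Let $J=\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$, and let $\Gamma$ be a complement-invariant function of arity four that violates (2). Then planar $\#\mathrm{CSP}(\Gamma,J)$ is #P-hard.

**Proof.** The function $J$ is neither affine nor of product type. The Hadamard transform of $\Gamma$ is supported on even sets. Expanding (M3) for this transform gives $\sum_s(-1)^{|s|}\Gamma(s)\Gamma(s\oplus0101)=0$, which is (2). ∎

## 3 Main Theorem, Proof Outline and Sample Problems

**Theorem 3.1.** Let $\mathcal F$ be a finite set of EO signatures that is nonnegative or polarized. Then $\text{Pl-\#EO}(\mathcal F)$ is #P-hard unless one of the following holds:

1. $\mathcal F\subseteq\mathscr M$;
2. $\mathcal F$ is quadratic;
3. $\mathcal F$ is uniform;
4. $\mathcal F$ is Ising-like.

Under condition 1 the problem is in FP. Under conditions 2–4 it reduces to $\mathrm{Ext}(\mathcal F)$, and so is in FP^NP.

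By Toda's theorem, the two sides are disjoint unless the polynomial hierarchy collapses.

**Corollary 3.2.** Suppose in addition that $\mathcal F$ realizes a quaternary signature with six nonzero entries. Then the problem is in FP if $\mathcal F\subseteq\mathscr M$, and #P-hard otherwise. This applies whenever $\mathcal F$ is nonnegative and contains a signature of arity at least four that is positive on all balanced strings.

**Corollary 3.3.** In the setting of Theorem 3.1, if $\mathrm{Ext}(\mathcal F)\in\mathrm P$, then the problem is in FP or #P-hard. This applies if every support is affine, and also if every support is the set of bases of a matroid.

The proof has four main cases.

- **Case I:** $\mathcal F$ realizes a binary signature of infinite order, as in Lemma 2.2(1). If $\mathcal F$ is not quadratic, we build a gadget that lets pinned edges cross free ones. Every restriction of every signature then becomes accessible.
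- **Case II:** $\mathcal F$ is polarized but not in Case I. We show that it is quadratic.
- **Case III:** $\mathcal F$ is nonnegative and unpolarized, and realizes $(0,b,c)$ with $b,c>0$ and $b\ne c$. We turn a smallest discrepancy into a hard planar #CSP.
- **Case IV:** $\mathcal F$ is nonnegative and unpolarized, and realizes $(a,b,c)$ with $abc\ne0$. We construct mirror images and show that hardness is avoided only by matchgates.

Every other nonnegative set is uniform or hard by Theorem 2.9. Here are three sample problems.

**Problem 1:** The twenty-vertex model with fixed positive weights.

**Input:** A 6-regular plane multigraph with a first half-edge at each vertex.

**Output:** The partition function.

By Corollary 3.2 and (M4), this is in FP if the twenty weights are the maximal minors of a $3\times6$ matrix, and #P-hard otherwise. For example, give the set $S\subseteq\{1,\dots,6\}$ of outgoing edges the weight $\prod_{i<j;\ i,j\in S}(j-i)$. These are Vandermonde minors, so the problem is in FP. Changing any one weight to another positive number breaks a three-term Plücker relation and makes it #P-hard.

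**Problem 2:** Eulerian orientations with a fixed finite list of allowed local patterns.

The signatures take the values 0 and 1. Counting is either #P-hard or no harder than the extension problem.

**Problem 3:** Ice-type models with complex weights in an electric field.

If the instance may place $\langle1,2\rangle$ on its edges, the set is polarized. So Theorem 3.1 applies to arbitrary complex vertex weights.

## 4 Case I: A Binary Signature of Infinite Order

We begin with a fact about Boolean relations, which is also used in Section 5.

**Lemma 4.1.** If a nonempty set $R\subseteq\mathbb F_2^E$ is not affine, then fixing some coordinates leaves exactly three points.

**Proof.** Fix as many coordinates as possible while keeping $R$ nonaffine, and discard them. Now three points of $R$ that agree in some coordinate always have their sum in $R$.

Choose $\sigma_1,\sigma_2,\sigma_3\in R$ whose sum is not in $R$. In no coordinate do all three agree. After complementing some coordinates, they are the indicators of sets $E_1,E_2,E_3$ that partition $E$, at most one of them empty. Their sum $\mathbf 1$ is not in $R$.

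Suppose $\tau\in R$ has a zero in $E_1$. Then $\tau'=\tau+\sigma_2+\sigma_3$ is in $R$. As $\sigma_1+\tau+\tau'=\mathbf 1$, these three points agree nowhere. On $E_1$ we have $\sigma_1=1$ and $\tau=\tau'$, so $\tau$ vanishes on $E_1$. By symmetry, every point of $R$ is constant on each $E_i$.

If one $E_i$ is empty, then $R=\{10,01,00\}$. Otherwise regard $R$ as a subset of $\mathbb F_2^3$ containing $100,010,001$ but not $111$. A further point of weight two would put $000$ in $R$. The point $000$ would put $110$ and $101$ in $R$, and then $111=100+110+101$. So $|R|=3$. ∎

In the rest of this section all binary EO signatures, including pins, are available by Lemma 2.2(1).

**Lemma 4.2.** If $\mathcal F$ is not quadratic, then with binary signatures it realizes a quaternary signature whose inner matrix is nonsingular and has no zero entry.

**Proof.** There is an instance whose valid orientations are not an affine space, or whose weight is not a product of unary functions on some information set. After pinning, we obtain an instance $\Omega$ of one of two kinds:

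- it has exactly three valid orientations (Lemma 4.1); or
- it has exactly four, which form an affine plane and whose $2\times2$ table of weights is nonsingular.

In both cases the valid orientations span an affine plane. Group the nonconstant edges by the linear part of the function that they induce on this plane. There are two or three classes.

Some vertex meets two classes. Otherwise the classes could be reversed independently, with multiplicative effect on the weight. That would give eight valid orientations, or four with a singular table.

So some vertex $v$ has half-edges $e,e'$ of different classes with only constant edges between them. Let $A$ be the $2\times2$ table of weights indexed by the directions of $e$ and $e'$. It has at least three nonzero entries. It is nonsingular, except possibly when there are four orientations and three classes. In that case a generic binary signature on an edge of the third class makes it nonsingular.

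Cut the half-edges from $e$ to $e'$ along a short arc around $v$. Each leaves a near end, attached to $v$, and a far end. Take two copies of the cut instance. For every cut half-edge except $e$, join its near end in each copy to its far end in the other. The joined ends form an interval in each copy and are matched in reverse order, so the result is planar.

Pin the joined edges lying strictly between $e$ and $e'$ to their constant directions. Put $\langle1,\lambda\rangle$ on one of the two joined copies of $e'$. The four ends of $e$ are the inputs, with inputs 1 and 2 in the first copy.

Suppose the two ends of $e$ in a copy are consistent with a single direction. Then so are the two ends of $e'$, because every gadget has an EO signature. Both copies then direct $e'$ in the same way. Up to the order of rows and columns, the inner matrix is therefore $AD_\lambda A^T$, where $D_\lambda$ is diagonal with entries $1$ and $\lambda$. For generic $\lambda$ this matrix is nonsingular and has no zero entry. ∎

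**Theorem 4.3.** In Case I, $\text{Pl-\#EO}(\mathcal F)$ is #P-hard unless $\mathcal F$ is quadratic or $\mathcal F\subseteq\mathscr M$.

**Proof.** Assume that $\mathcal F$ is not quadratic and that the problem is not #P-hard. All gadgets below may use binary signatures.

*Step 1: a quaternary gadget with $bcyz\ne0$ is a matchgate.* Otherwise Theorem 2.9(1) or (2) gives hardness. For the second case, first scale input 1 to make $|b|\ne|y|$.

In particular, the gadget $\Gamma_1$ of Lemma 4.2 satisfies $ax=cz-by\ne0$. So all six of its entries are nonzero.

*Step 2: every quaternary gadget $\Gamma$ is a matchgate.* Suppose not. After a rotation, its inner matrix is nonzero. Form $\Gamma_1\circ\Gamma\circ\Gamma_1$, with $\langle1,\lambda\rangle$ on one edge of the first connection and $\langle1,\lambda'\rangle$ on one edge of the second.

Each inner entry is a nonzero polynomial in $\lambda,\lambda'$. The quantities $ax$ and $cz-by$ of $\Gamma$ are multiplied by the same nonzero factor. For generic $\lambda,\lambda'$ this contradicts Step 1.

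*Step 3: pinned edges can cross free edges.* Pin inputs 1 and 3 of $\Gamma_1$ to opposite values. Then inputs 2 and 4 behave as one edge with two nonzero weights. A binary signature makes these weights equal. The pinned edge may have either direction.

*Step 4: every $f\in\mathcal F$ is a matchgate.* Suppose not, and fix $\alpha$ with $f(\alpha)\ne0$. By (M1) and (M2), some matchgate $g$ agrees with $f$ within distance two of $\alpha$. It is an EO signature, since only pairs of opposite bits of $\alpha$ can be flipped with nonzero value.

Choose $\beta$ nearest to $\alpha$ with $f(\beta)\ne g(\beta)$. Let $S$ be the set of positions where $\alpha$ and $\beta$ differ. Then $|S|\ge4$, and $\alpha$ is balanced on $S$ and on its complement.

Pin the inputs outside $S$ according to $\alpha$. By Step 3 we can lead them into a single gap between free inputs and pair them there. This realizes the restriction $f'$ of $f$. It differs from the restricted matchgate $g'$ exactly at the complement of $\alpha'=\alpha|_S$, and $g'(\alpha')\ne0$.

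While more than four inputs remain, join two adjacent inputs that are opposite in $\alpha'$ through a generic binary signature. This preserves the properties just listed. At arity four, $f'$ and $g'$ differ in one entry whose complementary entry is nonzero. So $f'$ violates (M3), contradicting Step 2. ∎

## 5 Case II: Pins and Roots of Unity

**Theorem 5.1.** In Case II, $\mathcal F$ is quadratic.

**Proof.** Here $\mathcal F$ realizes a pin. The finite nonzero ratios of its binary gadgets form a group $U$ of roots of unity. So we may pin any edge of an instance, or weight it by any element of $U$. After such changes, the total weights of the two directions of an edge have their ratio in $U$, unless one of them is zero. In particular, they never have distinct nonzero moduli.

If an instance has exactly two valid orientations, then their weights have a ratio in $U$.

Suppose some instance has a nonempty, nonaffine set of valid orientations. Pin it down to three, by Lemma 4.1. At least two of these are distinguished from the other two by some edge. Pinning such edges shows that all three weights have ratios in $U$, and weighting them makes the three weights equal. One of these edges now has ratio 2 or $1/2$, which is impossible. So the valid orientations always form an affine space or the empty set.

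Fix an information set $I$. Weights at adjacent points of $\{0,1\}^I$ have a ratio in $U$. On a two-dimensional face in directions $i,j$, put $\rho=w_{00}w_{11}/(w_{01}w_{10})$. Pin the other coordinates and normalize the four weights to $1,1,1,\rho$. The two totals at edge $i$ are $2$ and $1+\rho$. Hence $\rho=\pm1$.

If $\rho=-1$, weighting edge $j$ by $\zeta\in U$ gives the totals $1+\zeta$ and $1-\zeta$. Hence $\zeta^4=1$ for all $\zeta\in U$.

Finally, suppose two opposite faces of a three-dimensional face have different values of $\rho$. Normalize the face with $\rho=1$ to be constant 1. Since all values of $\rho$ are $\pm1$, the opposite face becomes a root of unity times $(\pm1)^{t_i}(\pm1)^{t_j}(-1)^{t_it_j}$. The totals at the third edge then have moduli 4 and 2, which is impossible.

So $\rho=\rho_{ij}$ depends only on $i$ and $j$. This gives the form required in Definition 2.3. ∎

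## 6 Case III: An Ising Coupling

**Lemma 6.1.** Let $\mathcal F$ be nonnegative and unpolarized. Then every quaternary gadget is arrow-symmetric. If one of them has $c\ne a+b$, then $\mathcal F$ is arrow-symmetric.

**Proof.** Joining inputs 3, 4 gives $b+c=z+y$, and joining inputs 1, 2 gives $b+z=c+y$. So $b=y$ and $c=z$. By rotation, $a=x$.

If $c\ne a+b$, then $(a,b,c)$, $(0,1,1)$ and $(1,0,1)$ are linearly independent. So both ties are linear combinations of gadgets.

Given $f\in\mathcal F$ and a balanced $\alpha$, attach all inputs of $f$ to one junction with reference $\alpha$, and cut one edge. The resulting binary signature has entries $f(\alpha)$ and $f(\bar\alpha)$. By multilinearity it is a linear combination of binary gadgets of $\mathcal F$. So its two entries are equal. ∎

In Case III, therefore, $\mathcal F$ is arrow-symmetric. By Lemma 2.2(2), both ties and $(0,1,2)$ are available.

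**Lemma 6.2.** In Case III, let $\Gamma$ be the function of a planar #CSP gadget with four terminals, built from block constraints. Suppose the charges sum to zero at every variable, including the terminals. If $\Gamma$ violates (2), then $\text{Pl-\#EO}(\mathcal F)$ is #P-hard.

**Proof.** Up to a scalar, $J$ is the block constraint given by $(0,1,2)$, the string $0101$, and the blocks $\{1,2\}$ and $\{3,4\}$. Both blocks have charge zero. So substituting gadgets turns an instance of planar $\#\mathrm{CSP}(\Gamma,J)$ into a neutral network.

Replace each constraint by its signature, and each leg by one edge for every input of its block. Replace each variable by a junction, which is possible by neutrality. Orientations allowed by the junctions correspond to assignments of the variables, and the weights agree up to a known nonzero factor. Apply Corollary 2.11. ∎

**Theorem 6.3.** In Case III, $\text{Pl-\#EO}(\mathcal F)$ is #P-hard unless $\mathcal F$ is Ising-like.

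**Proof.** Choose a discrepancy $(N,s)$ with the least number $m$ of legs. We may take $N$ connected.

*Claim.* If a neutral network has at most $m$ legs and some corner is not a wall of $t$, then $t$ does not give a discrepancy.

If the corner belongs to a constraint with one leg, then that leg has charge 0 and $\varphi=\varphi^*=1$. Delete the constraint. Otherwise identify the two variables beside the corner and fuse the two blocks. Either operation gives a neutral network with fewer legs. Both products are unchanged, because removing a corner restricts the wall form and its Pfaffians in the same way. The claim follows by minimality.

So every corner is a wall of $s$. Some constraint $v$ has at least four legs, since $\varphi$ and $\varphi^*$ agree when there are at most two walls.

We may assume that a leg $\ell$ of $v$ ends at a variable $Y'$ of degree at least two. If none does, then $N$ consists of $v$ and its variables. In that case we identify the variables on the first and third legs, which have the same value. Let $q$ be the charge of $\ell$.

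*Cutting the leg.* Detach $\ell$ from $Y'$ and attach it to a new variable $Y$. Call the result $N'$.

The network $N'$ is connected. Otherwise it would have two components, each containing a leg. Adding the charges in the component of $Y$ would give $q=0$. Both components would then be neutral, and one of them would be a smaller discrepancy.

Let $X$ and $X'$ be the variables on the legs of $v$ just before and after $\ell$. Place a blank constraint $u$ between $Y$ and $Y'$. Join it to $X,Y,X',Y'$ in this cyclic order, which preserves planarity.

Let $\Gamma(X,Y,X',Y')$ be the sum of $\prod\varphi$ over the assignments of $N'$ with the given values, and define $\Gamma^*$ in the same way from $\prod\varphi^*$. By Lemma 2.7, $\Gamma^*$ satisfies (2).

Since $N'$ is connected, the only assignments making all its corners walls are $s$ and $\bar s$. They have $Y=Y'$ and give the patterns $0101$ and $1010$ at $u$. Assignments with $Y=Y'$ are assignments of $N$, so the claim gives
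$$\Gamma=\Gamma^*\text{ at }0000,\ 1000,\ 0010,\qquad\Gamma(0101)\ne\Gamma^*(0101).\tag{3}$$
Also $\Gamma(0000)\ge1$, since all terms are nonnegative and the zero assignment contributes 1.

*Suppose $q=0$.* Then $N'$ is neutral, and the claim also gives $\Gamma=\Gamma^*$ whenever $Y\ne Y'$. By (3), $\Gamma$ violates (2). Lemma 6.2 gives hardness.

*Suppose $q\ne0$.* We show that both $\Gamma$ and $\Gamma^*$ vanish when $Y\ne Y'$. For $\Gamma$, add (1) over all constraints. Only $Y$ and $Y'$ have nonzero total charge, so a nonzero term has $q\big((-1)^Y-(-1)^{Y'}\big)=0$.

For $\Gamma^*$ we use planarity. Give the four legs of $u$ the charges $0,-q,0,q$. The charges now form a flow that is conserved at every vertex, so the net flow across any closed curve is zero. Hence the faces have integer heights such that the two sides of a leg differ by its charge. Give each corner the height of its face.

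By (1), if a constraint has a nonzero value with exactly two walls, then these walls have the same height. So by (M2), in a nonzero term of $\Gamma^*$, every constraint other than $u$ has an even number of walls at each height. Every face also contains an even number of walls. Therefore $u$ has an even number of walls at each height.

The two corners of $u$ beside the leg to $X$ have one height, and the other two have a different height. Thus $(X\oplus Y)\oplus(X\oplus Y')=0$, that is, $Y=Y'$.

Put $A(X,X')=\Gamma(X,0,X',0)$, and define $A^*$ likewise. Identity (2) for $\Gamma^*$ now says that $\det A^*=0$. By (3), the matrices $A$ and $A^*$ differ only in the entry $(1,1)$, and $A(0,0)\ne0$. So $\det A\ne0$.

Join the gadget to a copy of itself turned by a half turn:
$$\widetilde\Gamma(X_1,Y,X_2,Y')=\sum_{X'}\Gamma(X_1,Y,X',Y')\,\Gamma(X_2,Y',X',Y).$$
This is a planar gadget. The charges $q$ and $-q$ cancel at both $Y$ and $Y'$. The function $\widetilde\Gamma$ vanishes for $Y\ne Y'$, and for $Y=Y'=0$ it is the nonsingular matrix $AA^T$. So it violates (2), and Lemma 6.2 gives hardness. ∎

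## 7 Case IV: A Quaternary Gadget with Full Support

**Theorem 7.1.** In Case IV, $\text{Pl-\#EO}(\mathcal F)$ is #P-hard unless $\mathcal F\subseteq\mathscr M$.

**Proof.** Assume that the problem is not #P-hard. By Theorem 2.9(1), the given gadget has $c^2=a^2+b^2$. Then $c\ne a+b$, so $\mathcal F$ is arrow-symmetric by Lemma 6.1. All $R_\mu$ are available by Lemma 2.2(3). Gadgets below may use them, and are all arrow-symmetric.

*Step 1: every quaternary gadget is a matchgate.* Suppose a gadget has $c^2\ne a^2+b^2$. Rotation and composition with $R_\mu$ preserve this inequality. After a rotation, $(b,c)\ne(0,0)$. Composition with $R_\mu$ keeps $a$ and multiplies $c\pm b$ by $\mu^{\pm1}$, so a generic $\mu$ makes $bc\ne0$. Rotate and compose once more to get $abc\ne0$. This contradicts Theorem 2.9(1).

*Step 2: crossings and mirror images.* Attach $R_{\mathfrak i}=(1,\mathfrak i,0)$ to two adjacent inputs of a signature. This exchanges the two inputs and multiplies the value by $\mathfrak i$ when they differ. Its complex conjugate is $R_{-\mathfrak i}$.

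Reverse the order of $2k$ inputs by crossing every pair once. On a balanced string exactly $k^2$ pairs differ, so the factor is constant. Hence the mirror image of every gadget is realizable up to a nonzero scalar.

*Step 3: a two-point identity.* Let $f\in\mathcal F$ be nonzero of arity $2k\ge4$, scaled to norm 1. Regard it as the vector $\sum_Sf(S)\,e_S$ in $\Lambda^k\mathbb C^{2k}$. Here $e_S$ is the wedge product of the $e_j$ with $j\in S$, in increasing order. Let $\partial_j$ be the adjoint of $e_j\wedge\cdot$, and put
$$\gamma_{ij}=\langle\partial_if,\partial_jf\rangle,\qquad p_{ij}=\sum_{S\ni i,j}|f(S)|^2.$$
We claim that
$$p_{ij}=\gamma_{ii}\gamma_{jj}-|\gamma_{ij}|^2\qquad(i\ne j).\tag{4}$$

A crossing at positions $r,r+1$ acts on $\Lambda^k\mathbb C^{2k}$ as the unitary map $e_r\mapsto\mathfrak ie_{r+1}$, $e_{r+1}\mapsto\mathfrak ie_r$. So it permutes the numbers $p_{ij}$ and $|\gamma_{ij}|$ along with the positions.

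Use crossings to bring inputs $i,j$ to positions 1, 2, and call the result $g$. Since $f$ is real, the conjugate of $g$ is realizable too. Join $g$ to the mirror image of its conjugate along all other inputs, and put
$$r(s,s')=\sum_t g(s,t)\overline{g(s',t)}\qquad(s,s'\in\{0,1\}^2).$$
By arrow symmetry, the resulting quaternary gadget has, up to a scalar, the entries
$$a=r(00,00),\quad x=r(11,11),\quad c=r(01,01),\quad z=r(10,10),\quad b=r(01,10),\quad y=r(10,01).$$
Here $a+x+c+z=1$, $x=p_{ij}$, $x+z=\gamma_{ii}$, $x+c=\gamma_{jj}$ and $by=|\gamma_{ij}|^2$. Step 1 gives $cz-by=ax$. Therefore
$$\gamma_{ii}\gamma_{jj}-|\gamma_{ij}|^2=x(x+c+z)+cz-by=x,$$
which proves (4).

*Step 4: $f$ is a matchgate.* The matrix $\gamma$ is Hermitian with trace $k$. For a unit vector $v$, with $\partial_v$ the adjoint of $v\wedge\cdot$, we have $\|\partial_vf\|^2+\|v\wedge f\|^2=1$. So the eigenvalues of $\gamma$ lie in $[0,1]$.

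Summing (4) over ordered pairs gives $k(k-1)=k^2-\operatorname{tr}\gamma^2$. Thus $\operatorname{tr}\gamma^2=\operatorname{tr}\gamma$, and $\gamma$ is a projection of rank $k$.

It follows that there are $k$ orthonormal vectors $v$ with $v\wedge f=0$. So $f$ is a multiple of their wedge product, and $f\in\mathscr M$ by (M4). Binary signatures lie in $\mathscr M$ by (M1). ∎

## 8 Proof of the Main Theorem

**Proof of Tractability.** Condition 1 is covered by (M1). Conditions 2, 3 and 4 are covered by Lemmas 2.4, 2.5 and 2.8.

**Proof of Hardness.** Suppose none of the four conditions holds.

If $\mathcal F$ is polarized, then Theorem 5.1 excludes Case II. So we are in Case I, and Theorem 4.3 gives hardness.

Otherwise $\mathcal F$ is nonnegative and unpolarized. Since it is not uniform, Lemma 6.1 gives a gadget $(a,b,c)$ with two distinct nonzero entries.

- If $abc\ne0$, apply Theorem 7.1.
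- If $c=0$, then $ab\neq0$ and $a\ne b$. Apply Theorem 2.9(3).
- Otherwise, after a rotation, $a=0$ and $b,c$ are distinct and positive. Apply Theorem 6.3.

This proves Theorem 3.1. ∎

**Proof of Corollary 3.2.** Add the given gadget to $\mathcal F$. This changes neither the complexity nor whether $\mathcal F\subseteq\mathscr M$. Two copies of it, joined along all four edges, have exactly six valid orientations. So the enlarged set is not quadratic.

If the set is polarized, apply Theorems 5.1 and 4.3. Otherwise apply Lemma 6.1 and Theorem 7.1. For the last statement, join adjacent inputs of the positive signature until four remain. ∎

**Proof of Corollary 3.3.** The first statement follows from Theorem 3.1. For affine supports, $\mathrm{Ext}(\mathcal F)$ is solved by Gaussian elimination. For matroid supports, a valid orientation chooses one half-edge of every edge and a basis at every vertex. This is matroid intersection [Edm70], and prescribed directions are imposed by deleting half-edges. ∎
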